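\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Eich}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\zhat}{\widehat\zeta}
\newcommand{\SLZ}{\operatorname{SL}_2(\Z)}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\abcd}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\numberwithin{equation}{section}

\title[A modular unit and a dimension formula for VOAs]{On a modular unit and the Beneish--Mertens dimension formula for vertex operator algebras}
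\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the genus one dimension formula of Beneish and Mertens for orbifolds of holomorphic vertex operator algebras. It applies the residue theorem and Liouville's theorems to the logarithmic derivative of $\Delta(p\tau)/\Delta(\tau)$, and it evaluates the Weierstrass zeta value in the formula along the way.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The moonshine module of Frenkel, Lepowsky, and Meurman \cite{FLM} is built from the vertex operator algebra (VOA) of the Leech lattice and an involution. Cyclic orbifold theory \cite{EMS1,Moller} extends this construction: from a holomorphic VOA $V$ and a suitable automorphism $g$ of finite order it produces another holomorphic VOA $V^{\orb(g)}$. In central charge $24$ one wants to locate the result on Schellekens' list \cite{Schellekens}, and a first step is to compute the dimension of its weight one space.

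For $G=\langle g\rangle$ of prime order $p$, and under the hypotheses of Section~\ref{secVOA}, the answer is
\begin{multline}\label{eqprime}
\dim V_1+\dim V_1^{\orb(g)}=24+(p+1)\dim V_1^G\\
-\frac{24}{p-1}\sum_{i=1}^{p-1}\sum_{j=1}^{p-1}\sigma(p-j)\dim V(g^i)_{j/p},
\end{multline}
where $\sigma(m)$ is the sum of the divisors of $m$. This is due to Montague \cite{Montague} for $p=2,3$ and to M\"oller \cite{Moller} for $p=5,7,13$. Van Ekeren, M\"oller, and Scheithauer \cite{EMS2} treated all orders $N$ for which $X_0(N)$ has genus $0$. These proofs expand characters in terms of a Hauptmodul.

Beneish and Mertens \cite{BM} considered the next case, in which $X_0(p)$ is an elliptic curve $E$. Their formula involves the period lattice $\Lambda_E$ and the completed Weierstrass zeta function $\zhat$ (see Section~\ref{secZeta}). The purpose of this note is to give a simple proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{BM}}]\label{thmdim}
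Suppose that $p\in\{11,17,19\}$, write $E=X_0(p)$, and put
$$C_E=-\frac{3-\#E(\F_2)}{2}-\zhat\left(\Lambda_E;L(E,1)\right).$$
If $g$ is an automorphism of order $p$ and type $p\{0\}$ of a strongly rational, holomorphic VOA $V$ of central charge $24$, and if the fixed point VOA of $G=\langle g\rangle$ satisfies the positivity assumption, then
\begin{multline*}
\dim V_1+\dim V_1^{\orb(g)}=(p+1)\dim V_1^G-(p-1)C_E\\
+C_E\sum_{i=1}^{p-1}\sum_{j=1}^{p-1}\sigma(p-j)\dim V(g^i)_{j/p}.
\end{multline*}
\end{theorem}

The proof in \cite{BM} first shows that the harmonic Maa{\ss} forms of weight $0$ are generated by one Weierstrass mock modular form under Hecke, Atkin--Lehner, and level raising operators. This uses Maa{\ss}--Poincar\'e series, the Selberg identity for Kloosterman sums, and a machine computation of periods. The character of $V^G$ is then expanded in these generators.

Independently, M\"oller and Scheithauer \cite{MS} obtained a dimension formula for every order, and so \eqref{eqprime} for every prime, by constructing a vector-valued Eisenstein series and pairing it with the characters. Their formula does not contain $C_E$. To pass from it to Theorem~\ref{thmdim} one needs the following identity.

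\begin{theorem}\label{thmconst}
For $p\in\{11,17,19\}$ and $E=X_0(p)$ we have $C_E=-24/(p-1)$.
\end{theorem}

This identity is recorded in \cite[(1.1)]{BM}, but as a \emph{consequence} of Theorem~\ref{thmdim}: the two dimension formulas are compared on examples of VOAs which M\"oller and Scheithauer found with the help of a computer. We prove it directly, without any VOA. Since $\#E(\F_2)=5,4,3$ for $p=11,17,19$, we also get a proof by hand of the values found in \cite{BM}.

\begin{corollary}
The number $\zhat(\Lambda_E;L(E,1))$ equals $17/5$ for $p=11$, $2$ for $p=17$, and $4/3$ for $p=19$.
\end{corollary}

Our whole argument concerns one differential on $X_0(p)$,
$$\omega=\frac{du}{u},\qquad u(\tau)=\frac{\Delta(p\tau)}{\Delta(\tau)}.$$
On the torus $\C/\Lambda_E$ it is given by a difference of two translates of $\zhat$, and its coefficient of $q$ yields Theorem~\ref{thmconst}. The differential $(p\ch_{V^G}-\ch_V)\,\omega$ has just two residues, and the vanishing of their sum is \eqref{eqprime}. Together these give Theorem~\ref{thmdim}. No harmonic Maa{\ss} forms, Poincar\'e series, Hecke operators, or vector-valued Eisenstein series occur, and we use no result proved in \cite{BM} or \cite{MS}. From orbifold theory we take only the basic set-up and the transformation law of the characters, which are the starting point of both of those papers as well.

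\begin{remark}
The ingredients are not new in themselves. The idea that \eqref{eqprime} comes from pairing with an Eisenstein series of weight $2$ is due to M\"oller and Scheithauer \cite{MS}, and it is also suggested after Theorem 1.3 of \cite{BM}. Our residue computation is a scalar form of that pairing. The use of $u$ to see that the cusps differ by a torsion point is familiar from work of Ogg \cite{Ogg}. Lemma~\ref{lemlog} is a form of a classical identity, for which see Khuri-Makdisi \cite[Corollary 2.6 and Theorem 2.8]{KM}; we prove it with the product over translates known from the theory of the Weil pairing \cite[III.8]{Silverman}. What we have not found in the literature is the observation that this identity, applied to $u$, computes $C_E$.
\end{remark}

Section~\ref{secPrelim} states the standard facts that we need. In Section~\ref{secProofs} we prove Theorem~\ref{thmconst} and then Theorem~\ref{thmdim}. We end with a supplement which applies the same method to the levels $14$, $15$, and $21$.

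\section{Preliminaries}\label{secPrelim}

Throughout, $\tau$ lies in the upper half-plane $\HH$, and we write $e(x)=e^{2\pi\ii x}$ and $q=e(\tau)$.

\subsection{Orbifold VOAs}\label{secVOA}
Let $V$ be a VOA of central charge $24$ which is \emph{strongly rational} (rational, $C_2$-cofinite, self-dual, and of CFT-type) and \emph{holomorphic} (its only irreducible module is $V$). In particular $V=\bigoplus_{n\geq0}V_n$, and $V_0$ is spanned by the vacuum. Let $G=\langle g\rangle$ be a group of automorphisms of order $N$, with fixed point VOA $V^G$, and let $V(g^i)$ be the unique irreducible $g^i$-twisted module \cite{DLM}. As in \cite{BM} we make two assumptions. The first is that $g$ has \emph{type $N\{0\}$}, i.e.\ the conformal weight of $V(g)$ lies in $\frac1N\Z$. The second is the \emph{positivity assumption}: all irreducible $V^G$-modules other than $V^G$ have positive conformal weight.

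We quote the following from \cite[Theorem 3.4 and Section 5]{EMS1}; see also the summary in \cite[Section 3]{EMS2}. There are decompositions
$$V(g^i)=\bigoplus_{j\in\Z/N\Z}W^{(i,j)}\qquad(i\in\Z/N\Z)$$
into pairwise non-isomorphic irreducible $V^G$-modules, such that $W^{(0,0)}=V^G$ and the weights of $W^{(i,j)}$ lie in $ij/N+\Z$. The orbifold is by definition $V^{\orb(g)}=\bigoplus_iW^{(i,0)}$. The characters $\ch_M(\tau)=\sum_r\dim M_r\,q^{r-1}$ of these modules are holomorphic on $\HH$ and satisfy
\begin{equation}\label{eqS}
\ch_{W^{(i,j)}}(-1/\tau)=\frac1N\sum_{k,l\in\Z/N\Z}e\left(-\frac{il+jk}{N}\right)\ch_{W^{(k,l)}}(\tau).
\end{equation}

It is convenient to rewrite this in terms of the usual twisted traces
$$Z_{(i,k)}=\sum_{j\in\Z/N\Z}e(jk/N)\ch_{W^{(i,j)}},$$
for which $Z_{(i,0)}=\ch_{V(g^i)}$ and $\sum_kZ_{(0,k)}=N\ch_{V^G}$. The statement about weights gives $Z_{(i,k)}(\tau+1)=Z_{(i,i+k)}(\tau)$, and \eqref{eqS} gives $Z_{(i,k)}(-1/\tau)=Z_{(k,-i)}(\tau)$. Since $\abcd1101$ and $\abcd0{-1}10$ generate $\SLZ$, it follows that
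\begin{equation}\label{eqZ}
Z_{(i,k)}(\gamma\tau)=Z_{(i,k)\gamma}(\tau)\qquad\text{for all }\gamma\in\SLZ.
\end{equation}

\subsection{The completed Weierstrass zeta function}\label{secZeta}
Let $\Lambda\subset\C$ be a lattice. Liouville's theorems \cite[VI.2]{Silverman} say that an elliptic function without poles is constant, and that the divisor $\sum_an_a(a)$ of a non-zero elliptic function satisfies $\sum_an_a=0$ in $\Z$ and $\sum_an_aa=0$ in $\C/\Lambda$.

The Weierstrass function $\zeta(\Lambda;z)$ is odd and meromorphic, has poles only on $\Lambda$, and equals $1/z+O(z^3)$ near $0$. Its \emph{completion} is
$$\zhat(z)=\zhat(\Lambda;z)=\zeta(\Lambda;z)-\ell(z),$$
where $\ell(z)=Az+B\overline z$ is the unique $\R$-linear map which makes the difference $\Lambda$-periodic. The values of $A$ and $B$, given in \cite[Section 2.4]{BM}, will play no role. Note that $\zhat$ is odd and that $\zhat(z)=1/z+O(|z|)$ near $0$.

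Now suppose that $E=X_0(N)$ has genus $1$, and let $f_E=\sum_{n\geq1}a_E(n)q^n$ be the cusp form of weight $2$ and level $N$ with $a_E(1)=1$. Then $\Lambda_E$ is the period lattice of the holomorphic differential $f_E\,dq/q$. By the Abel--Jacobi theorem, the Eichler integral
\begin{equation}\label{eqz}
z=\Eich_E(\tau)=-2\pi\ii\int_\tau^{\ii\infty}f_E(t)\,dt=q+\frac{a_E(2)}{2}q^2+O(q^3)
\end{equation}
induces an isomorphism $X_0(N)\to\C/\Lambda_E$, by which we identify the two curves. Eichler--Shimura theory gives $L(E,s)=L(f_E,s)$, so that $a_E(2)=3-\#E(\F_2)$ for odd $N$. The cusp $\infty$ corresponds to $z=0$, and the cusp $0$ corresponds to
$$z=2\pi\int_0^\infty f_E(\ii y)\,dy=L(E,1).$$
These cusps are distinct, so $L(E,1)\notin\Lambda_E$.

\subsection{A modular unit}\label{secUnit}
Let $p$ be any prime. The curve $X_0(p)$ has two cusps, $\infty$ and $0$. They are interchanged by the involution $W_p\colon\tau\mapsto-1/(p\tau)$, and $q$ is a local coordinate at $\infty$. The form $\Delta=q\prod_{n\geq1}(1-q^n)^{24}$ has weight $12$ for $\SLZ$ and no zeros in $\HH$. Hence $u(\tau)=\Delta(p\tau)/\Delta(\tau)$ is a meromorphic function on $X_0(p)$ without zeros or poles away from the cusps, and $u\circ W_p=p^{-12}/u$. It has order $p-1$ at $\infty$ and therefore order $-(p-1)$ at $0$.

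Thus $\omega=du/u$ is holomorphic away from the cusps and satisfies $W_p^*\omega=-\omega$. From $d\Delta/\Delta=(1-24\sum_{m\geq1}\sigma(m)q^m)\,dq/q$ we obtain
\begin{equation}\label{eqomega}
\omega=\left(p-1+24\sum_{m=1}^{p-1}\sigma(m)q^m+O(q^p)\right)\frac{dq}{q}.
\end{equation}

\section{Proofs}\label{secProofs}

\subsection{Proof of Theorem~\ref{thmconst}}
We begin with a lemma on elliptic functions.

\begin{lemma}\label{lemlog}
Let $v$ be a non-zero elliptic function whose divisor $\sum_an_a(a)$ is supported on a finite subgroup $H$ of $\C/\Lambda$. Then
$$\frac{v'(z)}{v(z)}=\sum_{a\in H}n_a\zhat(z-a).$$
\end{lemma}

\begin{proof}
Let $h$ be the left-hand side minus the right-hand side. Because $\sum_an_a=0$, the terms $\ell(z-a)$ contribute only a constant to $h$, so $h$ is meromorphic. It is periodic and its poles cancel, so it is constant.

The product $P(z)=\prod_{t\in H}v(z+t)$ has order $\sum_an_a=0$ at each point of $H$ and has no zeros or poles elsewhere. So $P$ is a non-zero constant. Summing $h$ over the translates by $H$ now gives
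\[
\#H\cdot h=\frac{P'(z)}{P(z)}-\Big(\sum_{a\in H}n_a\Big)\sum_{t\in H}\zhat(z+t)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmconst}]
Put $\lambda=L(E,1)$. As a function on $\C/\Lambda_E$, the unit $u$ has divisor $(p-1)(0)-(p-1)(\lambda)$. Hence $(p-1)\lambda\in\Lambda_E$, and Lemma~\ref{lemlog} applies to the group generated by $\lambda$. Since $\zhat$ is odd, we find near $z=0$ that
$$\frac{\omega}{p-1}=\left(\zhat(z)-\zhat(z-\lambda)\right)dz=\left(\frac1z+\zhat(\lambda)+O(|z|)\right)dz.$$
By \eqref{eqz} we have $dz/z=(1+\frac12a_E(2)q+O(q^2))\,dq/q$ and $dz=(q+O(q^2))\,dq/q$. As $C_E=-\frac12a_E(2)-\zhat(\lambda)$, this means that
\begin{equation}\label{eqCE}
\frac{\omega}{p-1}=\left(1-C_E\,q+O(q^2)\right)\frac{dq}{q}.
\end{equation}
Comparison with \eqref{eqomega} gives $-C_E=24/(p-1)$.
\end{proof}

\subsection{Proof of the dimension formulas}

\begin{proof}[Proof of Theorem~\ref{thmdim}]
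We first prove \eqref{eqprime}, for any prime $p$. Put
$$d_j=\sum_{i=1}^{p-1}\dim V(g^i)_{j/p}\qquad(j\in\Z).$$
By positivity, $d_j=0$ for $j\leq0$. For $i\not\equiv0\pmod p$ the subspace of integral weight in $V(g^i)$ is $W^{(i,0)}$, so $d_p=\dim V_1^{\orb(g)}-\dim V_1^G$. Consider
$$F=\sum_{k=1}^{p-1}Z_{(0,k)}=p\ch_{V^G}-\ch_V=(p-1)q^{-1}+\left(p\dim V_1^G-\dim V_1\right)+O(q).$$
By \eqref{eqZ}, the group $\Gamma_0(p)$ permutes the summands $Z_{(0,k)}$, and
$$F(W_p\tau)=\sum_{k=1}^{p-1}Z_{(k,0)}(p\tau)=\sum_{j\geq1}d_j\,q^{j-p}.$$
So $F\omega$ is a meromorphic differential on $X_0(p)$ with poles only at the two cusps. Using \eqref{eqomega} and $W_p^*\omega=-\omega$, we read off its residues:
\begin{align*}
\Res_\infty F\omega&=(p-1)\left(24+p\dim V_1^G-\dim V_1\right),\\
\Res_0F\omega&=-\Res_\infty(F\circ W_p)\,\omega=-(p-1)d_p-24\sum_{j=1}^{p-1}\sigma(p-j)d_j.
\end{align*}
Their sum is zero by the residue theorem. Dividing by $p-1$ and inserting the value of $d_p$ gives \eqref{eqprime}.

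For $p\in\{11,17,19\}$, Theorem~\ref{thmconst} allows us to replace $-24/(p-1)$ by $C_E$ and $24$ by $-(p-1)C_E$ in \eqref{eqprime}. This is the asserted formula.
\end{proof}

\begin{remark*}
Let $f=\sum_na(n)q^n$ be a newform of weight $2$ and prime level $p$ with Atkin--Lehner eigenvalue $\varepsilon$. The same two residues, with $f\,dq/q$ in place of $\omega$, give $\sum_{j=1}^{p-1}a(p-j)d_j=-\varepsilon(p-1)$. Since $a(p)=-\varepsilon$, this is \cite[Theorem 1.3]{BM}.
\end{remark*}

We close with the supplement on the levels $N\in\{14,15,21\}$. A formula for these is stated in \cite[Theorem 3.3]{BM}. We derive our own expression for the same quantity in terms of the same zeta values, and we evaluate those values. We do not compare the two expressions term by term.

For $Q\mid N$ choose $\gamma_Q=\abcd**{N/Q}Q\in\SLZ$. Then $W_Q=\gamma_Q\abcd Q001$ is the Atkin--Lehner involution, and the four cusps of $E=X_0(N)$ are the points $W_Q\infty$, of width $Q$. Let $z_Q\in\C/\Lambda_E$ be their images under \eqref{eqz}, so that $z_1=0$. Let $M^Q$ be the sum of the modules $W^{(i,j)}$ with both $i$ and $j$ divisible by $N/Q$. For each of the four multiplicative functions $\chi$ from the divisors of $N$ to $\{\pm1\}$, put
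\begin{gather*}
n_\chi=\sum_{d\mid N}\chi(d)d=\prod_{p\mid N}(1+\chi(p)p)\neq0,\qquad
\sigma_\chi(m)=\sum_{d\mid\gcd(m,N)}\chi(d)\,d\,\sigma(m/d),\\
C_{E,\chi}=-\frac{a_E(2)}{2}+\sum_{1<Q\mid N}\chi(Q)\,\zhat(\Lambda_E;z_Q),\\
R_\chi=\sum_{Q\mid N}\frac{\chi(Q)}{Q}\sum_{j=0}^{Q-1}\sigma_\chi(Q-j)\dim M^Q_{j/Q}.
\end{gather*}

\begin{theorem}\label{thmcomp}
Let $V$ and $g$ be as in Section~\ref{secVOA}, with $N\in\{14,15,21\}$. Then $C_{E,\chi}=24/n_\chi$ for every $\chi\neq1$, and
$$\sum_{d\mid N}\dim V_1^{\orb(g^d)}=\sigma(N)\dim V_1^G+\frac14\sum_{\chi\neq1}\left(n_\chi-\sigma(N)\right)C_{E,\chi}R_\chi.$$
\end{theorem}

\begin{proof}
For $\chi\neq1$ we use the standard unit $u_\chi=\prod_{d\mid N}\Delta(d\tau)^{\chi(d)}$ on $X_0(N)$ (cf.\ \cite{Takagi}), for which
$$\omega_\chi=\frac{du_\chi}{u_\chi}=\Big(n_\chi-24\sum_{m\geq1}\sigma_\chi(m)q^m\Big)\frac{dq}{q}.$$
If $t=\gcd(d,Q)$ and $d'=dQ/t^2$, then $\abcd d001W_Q\in t\SLZ\abcd{d'}001$. So $W_Q$, acting in weight $12$, sends $\Delta(d\tau)$ to a multiple of $\Delta(d'\tau)$. As $\chi(d')=\chi(d)\chi(Q)$, we get $W_Q^*\omega_\chi=\chi(Q)\omega_\chi$, and $u_\chi$ has divisor $n_\chi\sum_Q\chi(Q)(z_Q)$.

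It follows that the points $s_\chi=\sum_Q\chi(Q)z_Q$ with $\chi\neq1$ are torsion. Since $4z_Q=\sum_{\chi\neq1}(\chi(Q)-1)s_\chi$, so are the $z_Q$. Lemma~\ref{lemlog} therefore gives, just as in \eqref{eqCE},
$$\frac{\omega_\chi}{n_\chi}=\sum_{Q\mid N}\chi(Q)\zhat(z-z_Q)\,dz=\left(1-C_{E,\chi}\,q+O(q^2)\right)\frac{dq}{q}.$$
This proves that $C_{E,\chi}=24/n_\chi$.

By \eqref{eqZ} the function $\ch_{V^G}$ is $\Gamma_0(N)$-invariant, and
$$\ch_{V^G}(\gamma_Q\tau)=\frac1N\sum_{k\in\Z/N\Z}Z_{(kN/Q,\,kQ)}(\tau)=\frac1Q\ch_{M^Q}(\tau),$$
because $kN/Q$ and $kQ$ run independently through the multiples of $N/Q$ and of $Q$ modulo $N$. The residue theorem for $\ch_{V^G}\,\omega_\chi$ thus reads
$$\sum_{Q\mid N}\frac{\chi(Q)}{Q}\dim M_1^Q=\frac{24}{n_\chi}R_\chi=C_{E,\chi}R_\chi.$$
Multiply this by $(n_\chi-\sigma(N))/4$ and sum over $\chi\neq1$. Since $n_\chi=\sigma(N)$ for $\chi=1$, orthogonality gives $\frac14\sum_{\chi\neq1}(n_\chi-\sigma(N))\chi(Q)=Q-\sigma(N)\delta_{Q,1}$. So the left-hand side becomes $\sum_Q\dim M_1^Q-\sigma(N)\dim V_1^G$. Finally, for square-free $N$ we have
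$$\sum_{\gamma\in\Gamma_0(N)\backslash\SLZ}\ch_{V^G}(\gamma\tau)=\sum_{d\mid N}\ch_{V^{\orb(g^d)}}(\tau)$$
by \cite[Proposition 3.6]{EMS2}. With the representatives $\gamma_Q\abcd1j01$, where $Q\mid N$ and $0\leq j<Q$, its constant term is $\sum_Q\dim M_1^Q=\sum_d\dim V_1^{\orb(g^d)}$. This completes the proof.
\end{proof}

\end{document}
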